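\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\title{A short proof of the fixed point theorem for elliptic and hyperbolic cycles of links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\om}{\omega}
\DeclareMathOperator{\fix}{Fix}

\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}

\begin{document}

\maketitle

\begin{abstract}
Handel showed in \cite{handel} that an orientation preserving homeomorphism of the disk has a fixed point when finitely many of its orbits are suitably linked at infinity. Xavier \cite{x2} extended this to all elliptic and hyperbolic cycles of links, whose endpoints may coincide, and obtained a curve of index 1 in the non-degenerate elliptic case. We give a short proof of her theorem in full. The only dynamical result we quote is Franks' lemma.
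\end{abstract}

\section{Introduction}

Handel's fixed point theorem \cite{handel} deals with an orientation preserving homeomorphism of $\D=\{z\in\C:|z|<1\}$ having orbits that start and end on $S^1$ and cross one another in a cyclic pattern. Its original proof rests on homotopy Brouwer theory (see also \cite{leroux}). Le Calvez \cite{lc06} found a proof by brick decompositions, which needs the map to extend only at the endpoints of the orbits and produces a simple closed curve of index 1. Xavier simplified that proof and enlarged the class of patterns \cite{x1}, and then allowed coincidences among the endpoints \cite{x2}. Later, Le Calvez \cite{lc21} gave a Morse theoretical proof of Handel's case, where the pattern is elliptic and all endpoints are distinct. Our subject is the general statement of \cite{x2}, which we now recall.

Two pairs $\{a,b\}$ and $\{c,d\}$ in $S^1$ are {\it linked} if the four points are distinct and $c$, $d$ lie in different components of $S^1\setminus\{a,b\}$. A {\it cycle of links} of order $n\geq3$ is a family ${\cal L}=((\alpha_i,\om_i))_{i\in\Z/n\Z}$ such that $\{\alpha_i,\om_i\}$ and $\{\alpha_{i+1},\om_{i+1}\}$ are linked for every $i$. Let $\ell$ be the set of all the points $\alpha_i,\om_i$. The cycle is {\it elliptic} if one positive turn around $S^1$ meets these points in the order
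$$\om_0\leq\alpha_2<\om_1\leq\alpha_3<\dots<\om_{n-1}\leq\alpha_1<\om_0,$$
where the sign $\leq$ permits a coincidence. It is {\it hyperbolic} if $n$ is even and one positive turn is made of the successive stretches
$$\alpha_i<\alpha_{i-1}\leq\om_{i+1}<\om_i\leq\alpha_{i+2},\qquad i=0,2,\dots,n-2.$$
In both cases the $\alpha_i$ are pairwise distinct, and so are the $\om_i$. The cycle is {\it degenerate} if $(\alpha_j,\om_j)=(\om_i,\alpha_i)$ for some $i,j$. A homeomorphism $f$ of $\D$ {\it realizes} ${\cal L}$ if there are points $z_i\in\D$ with
$$\lim_{m\to-\infty}f^m(z_i)=\alpha_i,\qquad\lim_{m\to+\infty}f^m(z_i)=\om_i .$$
The {\it index} of a simple closed curve without fixed points is the degree of $(f(z)-z)/|f(z)-z|$ along it. A curve of non-zero index surrounds a fixed point.

\begin{teo}[Xavier \cite{x2}]\label{main}
Let ${\cal L}$ be an elliptic or hyperbolic cycle of links, realized by an orientation preserving homeomorphism $f$ of $\D$ that extends to a homeomorphism of $\D\cup\ell$. Then $\fix(f)\neq\emptyset$. If ${\cal L}$ is elliptic and non-degenerate, then some simple closed curve in $\D$ has index 1.
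\end{teo}

Three remarks situate the proof with respect to the earlier ones.

\subsubsection*{Coincidences need no separate treatment.}
We attach a small free arc to every second point of each orbit, and we make all these arcs disjoint, whether or not two orbits share an endpoint. This removes the distinction between regular and singular ends in \cite{x2}. Our bricks form a true partition, so these arcs are used as they are, without building trees or thickening anything.

\subsubsection*{One repeller settles every case.}
We take a repeller that is maximal among those with no component meeting three of the orbits. Both conclusions of the theorem are read off from its components in a few lines. This replaces the Repeller/Attractor configurations of \cite{x1,x2}, the prime ends used to order them, and the separate elliptic and hyperbolic constructions. No total order on the bricks is needed.

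\subsubsection*{Several ideas are borrowed.}
Maximal free decompositions are due to Sauzet \cite{sauzet}, and adapting one to the ends of the orbits goes back to \cite{lc06}. The closest work to ours is \cite{lc21}, where the components of a repeller and of the complementary attractor are the central objects. Corollary \ref{leaf} and the adjacency statement in Lemma \ref{reach} are versions of results in Section 4 of that paper. The idea of comparing a loop with its image comes from there too; a Mayer--Vietoris argument lets us use it without studying the boundaries of bricks. Lemma \ref{short} is a local form of the theorem of Brown and Kister \cite{bk}, and plays the role of the small translation arcs of \cite{lc06}. The propagation step in Section \ref{ell} is the ``domino effect'' of \cite{x2}. All these statements are proved below.

\medskip
Section \ref{prel} constructs the arcs and the bricks. Section \ref{tech} contains two lemmas on repellers, and Section \ref{proof} deduces Theorem \ref{main} from them.

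\section{Preliminaries}\label{prel}

Let $f$ and ${\cal L}$ be as in Theorem \ref{main}. A curve of index 1 would give both conclusions, so {\bf we assume throughout that there is none}. We must show that $f$ has a fixed point nevertheless, and that ${\cal L}$ is degenerate if it is elliptic.

Put $M=\D\setminus\fix(f)$. The extension of $f$ fixes every point of $\ell$, since each is the limit of an orbit. As the $\om_i$ are distinct, the points $f^m(z_i)$ are pairwise distinct. They lie in $M$ and do not accumulate in $\D$. We write
$$x_i^k=f^{2k}(z_i),\qquad O_i=\{x_i^k:k\in\Z\}.$$

\subsection{Background from Brouwer theory and plane topology}

A set $X$ is {\it free} if $f(X)\cap X=\emptyset$. We use Franks' lemma \cite{franks} in the form given in \cite[Propositions 1.3 and 1.4]{lc06}.

\begin{prop}[Franks' lemma]\label{franks}
Let $f$ be an orientation preserving homeomorphism of $\D$. If $(X_j)_{j\in\Z/r\Z}$ are pairwise disjoint, free, path connected sets with $f(X_j)\cap X_{j+1}\neq\emptyset$ for all $j$, then some simple closed curve has index 1.
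\end{prop}

We say that $Y\subset\D$ {\it reaches} $p\in S^1$ if some path $[0,1)\to Y$ tends to $p$. We need two standard facts.

\begin{enumerate}
\item[(P1)] Two path connected subsets of $\D$ that reach linked pairs of points intersect.
\item[(P2)] Every loop $\Gamma$ in $M$ is homologous in $M$ to $f\circ\Gamma$.
\end{enumerate}

The first follows from the Jordan curve theorem. For the second, the homology class of a loop in the open set $M$ is determined by its winding numbers around the points of $\C\setminus M$. These vanish for points outside $\D$. Around a fixed point they are the same for $\Gamma$ and $f\circ\Gamma$, because $f$ preserves orientation.

\subsection{Little arcs at infinity}

\begin{lema}\label{short}
Let $p\in\ell$ and $\varepsilon>0$. Every $z\in M$ close enough to $p$ is joined to $f(z)$ by a path in $M$ that stays within $\varepsilon$ of $p$.
\end{lema}

\begin{proof}
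By continuity of $f$ and $f^{-1}$ at $p$, there are sets $V'\subset V$, each the intersection of $\D$ with an open ball centred at $p$, such that $V\cup f(V)$ is within $\varepsilon$ of $p$ and $f^{-1}(V')\subset V$. Take $z\in M$ so close to $p$ that $z,f(z)\in V'$, and let $W$ be the component of $V\cap M$ containing $z$. If $W$ is not free, the connected open set $W\cup f(W)$ contains the required path.

Suppose that $W$ is free. Define $g:V\to\D$ to be $f$ on $W$ and the identity elsewhere. It is continuous, since the frontier of $W$ in $V$ consists of fixed points. If $K\subset V'$ is compact, then $g^{-1}(K)$ is a closed subset of the compact set $K\cup f^{-1}(K)\subset V$. So $g:g^{-1}(V')\to V'$ is proper, and it has a degree because $V'$ is connected. The point $z$ has no preimage, so the degree is $0$. The point $f(z)$ has exactly two preimages, $z$ and $f(z)$, near which $g$ equals $f$ and the identity respectively. So the degree is $2$, a contradiction.
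\end{proof}

\begin{lema}\label{arcs}
There are pairwise disjoint polygonal arcs $\sigma_i^k\subset M$, for $i\in\Z/n\Z$ and $k\in\Z$, such that $\sigma_i^k$ joins $x_i^k$ to $f(x_i^k)$, tends to $\alpha_i$ as $k\to-\infty$, and tends to $\om_i$ as $k\to+\infty$.
\end{lema}

\begin{proof}
Lemma \ref{short} gives paths in $M$ with these endpoints and limits for large $|k|$. For the other $k$, take images of those under powers of $f$. It remains to make the paths disjoint.

Each compact subset of $\D$ meets finitely many of the paths. Enumerate them and split them into finite groups $G_1,G_2,\dots$, where $G_1$ consists of the first path, and $G_{r+1}$ consists of the first unused path and all unused paths meeting a path of $G_r$. Paths in non-consecutive groups are disjoint. So we can choose an open neighbourhood $N_r\subset M$ of the union of $G_r$, within distance $1/r$ of that union, such that $N_r\cap N_s=\emptyset$ when $|r-s|\geq2$.

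Replace the paths of $G_r$, one at a time, by disjoint polygonal arcs in $N_r$ that have the same endpoints and contain no other point $f^m(z_i)$. This is possible because a connected open plane set stays connected when finitely many disjoint arcs and a closed discrete set are removed from it. Call an arc even or odd according to the parity of its group. Distinct arcs of the same parity are now disjoint.

Surround the even arcs by pairwise disjoint closed polygonal disks, each lying in the corresponding $N_r$ and containing no endpoint of an odd arc. The union of the odd arcs is closed and nowhere dense. Hence there is a piecewise linear homeomorphism $h$, supported in these disks, that shrinks each even arc into a region missed by the odd arcs. Replace each odd arc $\tau\subset N_r$ by $h^{-1}(\tau)$. This arc has the same endpoints, misses the even arcs and lies in $N_{r-1}\cup N_r\cup N_{r+1}$.

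All the arcs are now disjoint. The sets $N_r$ approach the finite set $\ell$ uniformly as $r\to\infty$, and $\sigma_i^k$ is connected and contains $x_i^k$. So the limits are unchanged.
\end{proof}

Parametrize $\sigma=\sigma_i^k$ by $[0,1]$, starting at $x_i^k$. Let $s>0$ be the first time at which $\sigma([0,s])$ is not free, and put
$$\beta_i^k=\sigma([0,s)).$$
This half-open arc $\beta=\beta_i^k$ is free and contains $x_i^k$. Its missing endpoint $q=\sigma(s)$ satisfies $f(q)\in\beta$ or $q\in f(\beta)$. In either case,
\begin{equation}\label{crit}
\beta_i^k\cup f(\beta_i^k)\ \text{ is path connected.}
\end{equation}

\subsection{Brick partitions}

Take a locally finite rectilinear triangulation of $M$ with free simplices, in which the closure of each $\beta_i^k$ is a subcomplex. Call the open simplices {\it cells}. A union of cells is star-shaped near each of its points, so it is locally path connected.

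The arcs $\beta_i^k$ and the cells outside them partition $M$ into free connected sets. An increasing union of free connected sets is free and connected. By Zorn's lemma, this partition therefore has a maximal coarsening whose members are still free and connected. We call these members {\it bricks}. They are pairwise disjoint, path connected and locally finite, and each $\beta_i^k$ lies in one of them.

Two disjoint connected unions of bricks are {\it adjacent} if their union is connected. We have the following properties.

\begin{enumerate}
\item[(B1)] If two bricks are adjacent, one of them meets the image of the other.
\item[(B2)] If a connected set $Y\subset M$ meets a union of bricks $X$ and also its complement, then $Y$ meets a brick outside $X$ that is adjacent to a brick of $X$.
\item[(B3)] Write $b<c$ if there are bricks $b=b_0,\dots,b_r=c$, with $r\geq1$, such that $f(b_j)\cap b_{j+1}\neq\emptyset$ for $0\leq j<r$. Then $<$ is a strict partial order.
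\end{enumerate}

Property (B1) follows from maximality. For (B2), one of $Y\cap X$ and $Y\setminus X$ contains a point of the closure of the other. By local finiteness, this point lies in one brick and in the closure of another, where both bricks meet $Y$ and exactly one is in $X$. These bricks are adjacent. For (B3), a shortest chain from a brick to itself would consist of distinct bricks, which Proposition \ref{franks} excludes.

\subsection{Repellers and attractors}

A {\it repeller} is a union of bricks $R$, possibly empty, with $f^{-1}(R)\subset R$. Its {\it attractor} $A=M\setminus R$ satisfies $f(A)\subset A$. The components of $R$ and of $A$ are path connected unions of bricks. By (B1),
\begin{equation}\label{cross}
f(b)\cap c\neq\emptyset\quad\text{whenever $b\subset R$ and $c\subset A$ are adjacent bricks.}
\end{equation}
If a component $R'$ of $R$ is not free, then $f^{-1}(R')\subset R'$, because $f^{-1}(R')$ is a connected subset of $R$. If $R'$ is free, it is a single brick by (B1) and (B2).

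\begin{lema}\label{mv}
Let $R'$ be a component of $R$, and let $a,a'$ lie in different components of $A$. Let $\Gamma$ be a loop made of a path from $a$ to $a'$ in $R'\cup A$ and a path from $a'$ to $a$ in $M\setminus R'$. Then $\Gamma$ is not homologous in $M$ to any loop in $M\setminus R'$.
\end{lema}

\begin{proof}
In a metric space, two sets each missing the closure of the other have disjoint open neighbourhoods. Since $R$ and $A$ are locally connected, there are disjoint open sets $P\supset R'$ and $Q\supset R\setminus R'$ in $M$, and an open set $V\supset A$ in $M$ in which $a$ and $a'$ lie in different components. The open sets $P\cup V$ and $Q\cup V$ cover $M$, and their intersection is $V$. The Mayer--Vietoris map $H_1(M)\to H_0(V)$ sends $\Gamma$ to $\pm([a']-[a])\neq0$. It vanishes on loops in $M\setminus R'\subset Q\cup V$.
\end{proof}

\begin{cor}\label{leaf}
A free component of $R$ is adjacent to at most one component of $A$.
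\end{cor}

\begin{proof}
Such a component is a brick $b$. Suppose that it is adjacent to bricks $c,c'$ in different components of $A$. By (\ref{cross}), $f(b)$ meets both. Let $\Gamma$ go from $c$ to $c'$ in $c\cup b\cup c'$ and return in $c'\cup f(b)\cup c$. Then $f\circ\Gamma$ lies in $A\cup f(b)\cup f^2(b)$, which misses $b$ by (B3). So (P2) contradicts Lemma \ref{mv}.
\end{proof}

\section{Two technical lemmas}\label{tech}

The first lemma describes how any repeller divides the orbits. The second selects the repeller we shall use.

\begin{lema}\label{reach}
Let $R$ be a repeller with attractor $A$, and let $i\in\Z/n\Z$.
\begin{enumerate}
\item If $O_i$ meets $R$, then $O_i\cap R$ lies in one component $R_i$ of $R$, and $R_i$ reaches $\alpha_i$. Otherwise we put $R_i=\emptyset$.
\item If $O_i$ meets $A$, then $O_i\cap A$ lies in one component $A_i$ of $A$, and $A_i$ reaches $\om_i$. Otherwise we put $A_i=\emptyset$.
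\item The set $Z_i=R_i\cup A_i$ is path connected and reaches both $\alpha_i$ and $\om_i$.
\end{enumerate}
\end{lema}

\begin{proof}
We drop the index $i$ from $x_i^k$ and $\beta_i^k$. The integers $k$ with $x^k\in R$ all precede those with $x^k\in A$. Define
$$Y^k=\begin{cases}
\beta^k\cup f(\beta^k)\cup f^2(\beta^k)&\text{if }x^k\in A,\\
\beta^{k+1}\cup f^{-1}(\beta^{k+1})\cup f^{-2}(\beta^{k+1})&\text{if }x^{k+1}\in R.
\end{cases}$$
This covers all $k$ but at most one. The set $Y^k$ contains $x^k$ and $x^{k+1}$, and is path connected by (\ref{crit}). Since each $\beta^k$ lies in a brick, $Y^k$ is contained in $A$ in the first case and in $R$ in the second. By Lemma \ref{arcs} and the continuity of $f^{\pm1}$ on $\ell$, it tends to $\alpha_i$ as $k\to-\infty$ and to $\om_i$ as $k\to+\infty$. Concatenating paths in these sets proves the first two items, and also the third when $R_i$ or $A_i$ is empty.

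It remains to show that $R_i$ and $A_i$ are adjacent when both are non-empty. The set $R_i$ contains some $Y^k$, so it is not free. Hence the connected set $f^2(R_i)$ contains $R_i$. It also meets $A_i$. Let $X$ be the union of $A_i$ and the free components of $R$ adjacent to $A_i$. Then $R_i\cap X=\emptyset$, so by (B2) the set $f^2(R_i)$ meets a brick $c$ outside $X$ that is adjacent to a brick of $X$.

By Corollary \ref{leaf}, every brick adjacent to one of those free components lies in $A_i$. So $c$ is adjacent to $A_i$ itself, and therefore lies in a component $R'$ of $R$ adjacent to $A_i$. This component is not free, since $c$ is outside $X$. Thus $f^{-2}(R')\subset R'$. As $f^{-2}(R')$ meets $R_i$, we get $R'=R_i$.
\end{proof}

Call a repeller {\it thin} if none of its components meets three of the sets $O_i$. Call it {\it small} if one component of its attractor meets all the $O_i$.

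\begin{lema}\label{thin}
There is a repeller that is thin but not small.
\end{lema}

\begin{proof}
{\bf I. Among any three of the $\alpha_i$, two form a pair linked with some $\{\om_k,\om_l\}$.} In both the elliptic and the hyperbolic order, a closed arc between consecutive points of $\{\om_i\}$ contains at most two of the $\alpha_i$. Suppose that three of the $\alpha_i$ violate the claim. Any two of them then bound an open arc containing no $\om_k$, and by the preceding sentence it is not the arc through the third. So every $\om_k$ is one of these three points, and $n=3$. But for $n=3$ any two pairs of ${\cal L}$ are linked, so the six points are distinct, a contradiction.

{\bf II. Small repellers are thin.} If $R$ is small, one component of $A$ reaches every $\om_k$. A component of $R$ meeting three of the $O_i$ would reach three of the $\alpha_i$. By I and (P1) these two components would intersect, which is absurd.

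{\bf III. A maximal thin repeller is not small.} The empty repeller is thin. The union of a chain of thin repellers is thin, because paths joining three of the $O_i$ meet only finitely many bricks. By Zorn's lemma there is a maximal thin repeller $R$.

Suppose that $R$ is small. Then there is a finite set $F$ of bricks in $A$ whose union is connected and meets every $O_i$. Let $b$ be a minimal element of $F$ for the order $<$. Adding to $R$ all the bricks $c<b$ gives a repeller that contains no brick of $F$. This repeller is small, hence thin, hence equal to $R$. Therefore $f^{-1}(b)\subset R$, and $R\cup b$ is a repeller.

By (\ref{cross}), every brick of $R$ adjacent to $b$ meets the connected set $f^{-1}(b)\subset R$. So $b$ is adjacent to at most one component of $R$, and each component of $R\cup b$ contains at most one component of $R$. Moreover, if a component of $R\cup b$ contains $x_i^k$, then by Lemma \ref{reach} it contains $x_i^{k-1}$, which lies in $R$. It follows that $R\cup b$ is thin, contrary to the maximality of $R$.
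\end{proof}

\section{Proof of the main result}\label{proof}

Fix a repeller $R$ that is thin but not small, and let $R_i$, $A_i$, $Z_i$ be as in Lemma \ref{reach}. The sets $Z_i$ and $Z_{i+1}$ reach linked pairs, so they intersect by (P1). Hence, for each $i$, at least one of the following holds:
\begin{itemize}
\item $R_i=R_{i+1}\neq\emptyset$, and we say that $i$ is {\it low};
\item $A_i=A_{i+1}\neq\emptyset$, and we say that $i$ is {\it high}.
\end{itemize}
Since $R$ is thin, two consecutive indices are never both low. In particular every $A_i$ is non-empty. Since $R$ is not small, some index is not high.

\subsection{The elliptic case}\label{ell}

\begin{prop}\label{pell}
If ${\cal L}$ is elliptic, then $n=4$ and ${\cal L}$ is degenerate.
\end{prop}

\begin{proof}
Recall that $\alpha_i$ lies in the arc $[\om_{i-2},\om_{i-1})$.

Suppose that $j$ and $j+1$ are both high, so that $A_j=A_{j+1}=A_{j+2}$. If $n=3$, this says that $R$ is small. If $n\geq4$, the pair $\{\om_j,\om_{j+2}\}$ is linked with $\{\alpha_{j+3},\om_{j+3}\}$. So $Z_{j+3}$ meets $A_j$, which means that $j+2$ is high. By induction all indices are high, which is false.

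Thus high and low indices alternate, none is both, and $n\geq4$ is even. Let $i$ be high, so that $i-1$ and $i+1$ are low. Then
$$Z_i=R_i\cup A_{i+1}\ \text{ reaches $\alpha_i$ and $\om_{i+1}$,}$$
$$Z_{i+2}=R_{i+1}\cup A_{i+2}\ \text{ reaches $\alpha_{i+1}$ and $\om_{i+2}$.}$$
These two sets are disjoint, because $i$ is not low and $i+1$ is not high. By (P1), the two pairs they reach are not linked. But, as $n\geq4$, one turn around $S^1$ gives
$$\alpha_i<\alpha_{i+1}<\om_{i+1}<\om_{i+2}\leq\alpha_i .$$
Hence $\alpha_i=\om_{i+2}$. Since $\alpha_i\in[\om_{i-2},\om_{i-1})$, this forces $n=4$. The same argument for the high index $i+2$ gives $\alpha_{i+2}=\om_i$. So ${\cal L}$ is degenerate.
\end{proof}

\subsection{The hyperbolic and degenerate cases}

The remaining argument applies to elliptic and hyperbolic cycles alike.

\begin{prop}\label{pfix}
The map $f$ has a fixed point.
\end{prop}

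\begin{proof}
Choose an index $i$ that is not high. Then $A_i\neq A_{i+1}$, and the component $R'=R_i=R_{i+1}$ is adjacent to both. Since $R$ is thin, $Z_j$ misses $R'$ for every $j\neq i,i+1$. In the list
$$A_{i+1},\ Z_{i+2},\ \dots,\ Z_{i+n-1},\ A_i$$
each set therefore meets the next, and none meets $R'$. So there is a loop that goes from $A_i$ to $A_{i+1}$ in $A_i\cup R'\cup A_{i+1}$ and returns in $M\setminus R'$. By Lemma \ref{mv}, it is not homologous in $M$ to a constant loop. Hence $M\neq\D$.
\end{proof}

We have shown that if no simple closed curve has index 1, then $f$ still has a fixed point, and ${\cal L}$ cannot be both elliptic and non-degenerate. This proves Theorem \ref{main}.

\end{document}
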